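\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\RGa}{\mathbf{R}\Gamma}
\newcommand{\Mo}{\mathrm{M}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

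\numberwithin{equation}{section}

\begin{document}

\title{Morse theory and toric coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treumann showed that the coherent-constructible correspondence carries toric vector bundles to the convex sheaves on a real vector space, and asked which constructible complexes come from coherent sheaves. We answer this for perfect complexes on any complete toric variety: the Morse groups of a linear function interior to a $d$-dimensional cone must lie in degrees $-d$ through $0$. The same groups compute depth. We also construct a $t$-structure that does not depend on the fan, whose torsion-free objects are the convex sheaves. Finally, we show that coherence has no local characterization, and that every component of the support of an equivariant sheaf of finite Tor-dimension belongs to a simplicial cone.
\end{abstract}

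\maketitle

\section{Introduction}

Let $X$ be a complete toric variety with torus $T$, character lattice $M$ and fan $\Sigma$ in $N_\bR$. The coherent-constructible correspondence (CCC) of \cite{fltz} is a full embedding $\kappa$ of the category $\Perf_T(X)$ of equivariant perfect complexes into the derived category of sheaves on $M_\bR$. It does not respect the standard $t$-structures. A vector bundle usually goes to a complex with cohomology sheaves in several degrees.

Treumann \cite{T} identified the images of vector bundles using the Morse theory of linear functions. In \cite[Remark 1.4]{T} he asked for the corresponding criterion for coherent sheaves, and observed that it would have to depend on $X$. We give such a criterion and determine exactly how it depends on $X$.

\subsection{Coherent sheaves and Morse groups}

Let $F$ be in the image of $\kappa$. For $\xi\in N_\bR$ and $t\in\bR$, write $\RGa_c(\xi<t;F)$ for the compactly supported cohomology of $F$ on $\{x\in M_\bR\mid\pair{\xi}{x}<t\}$.

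\begin{definition}
The \emph{Morse group} $\Mo_{\xi,t}(F)$ is the cone on
$$\RGa_c(\xi<t;F)\to\RGa_c(\xi<t+\epsilon;F)$$
for sufficiently small $\epsilon>0$. We say that $F$ has \emph{Morse degrees in $[a,b]$ along $\xi$} if $H^i\Mo_{\xi,t}(F)=0$ for all $t$ and all $i\notin[a,b]$.
\end{definition}

We allow $\xi=0$. In that case the only Morse group that can be nonzero is $\Mo_{0,0}(F)=\RGa_c(M_\bR;F)$.

\begin{theorem}
\label{thm:coh}
Let $X$ be a complete toric variety, not necessarily smooth, and let $\cE^\bullet\in\Perf_T(X)$. Choose a point $\xi_\sigma$ in the relative interior of each cone $\sigma\in\Sigma$. The following are equivalent:
\begin{enumerate}
\item $\cE^\bullet$ is quasi-isomorphic to a coherent sheaf in degree zero.
\item For every $\sigma$, the complex $\kappa(\cE^\bullet)$ has Morse degrees in $[-\dim\sigma,0]$ along $\xi_\sigma$.
\end{enumerate}
\end{theorem}

Shorter intervals pick out the usual classes between coherent sheaves and vector bundles. Say that a coherent sheaf $\cE$ satisfies $(S_r)$ if $\depth\cE_x\geq\min(r,\dim\cO_{X,x})$ at every point $x$. Thus $(S_1)$ means torsion-free and $(S_2)$ means reflexive.

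\begin{theorem}
\label{thm:depth}
Keep the notation of Theorem \ref{thm:coh}, put $F=\kappa(\cE^\bullet)$, and let $r,c\geq0$.
\begin{enumerate}
\item $\cE^\bullet$ is a sheaf satisfying $(S_r)$ if and only if, for every $\sigma$, the Morse degrees of $F$ along $\xi_\sigma$ lie in $[-\max(\dim\sigma-r,0),0]$.
\item $\cE^\bullet$ is zero or a Cohen--Macaulay sheaf of pure codimension $c$ if and only if the Morse degrees of $F$ along every $\xi_\sigma$ lie in $[-c,0]$, and the Morse groups along $\xi_\sigma$ vanish when $\dim\sigma<c$.
\end{enumerate}
\end{theorem}

\subsection{A $t$-structure independent of the fan}

Pulling back along a refinement of fans does not change $\kappa(\cE^\bullet)$. So the images of $\kappa$, as $\Sigma$ runs through the complete fans, form a directed system. Let $\cD$ be their union. A refinement moves $\xi$ into a cone of smaller or equal dimension, which makes the condition in Theorem \ref{thm:coh} stronger. The condition that survives all refinements is the following one.

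\begin{definition}
Let $\cD^{\leq0}$ (resp.\ $\cD^{\geq0}$) consist of those $F\in\cD$ with $H^i_c(\xi<t;F)=0$ for all $\xi$, all $t$, and all $i>0$ (resp.\ $i<0$). Put $\cA=\cD^{\leq0}\cap\cD^{\geq0}$. An object $F$ of $\cA$ is \emph{convex} if every map $H^0_c(\xi<t;F)\to H^0_c(M_\bR;F)$ is injective, and \emph{torsion} if $H^0_c(M_\bR;F)=0$.
\end{definition}

Convexity is the notion of \cite[Definition 1.1]{T}, with all cohomology taken with compact supports. Convex sheaves do not form an abelian category, but they acquire cokernels when the injectivity condition is dropped.

\begin{theorem}
\label{thm:heart}
The pair $(\cD^{\leq0},\cD^{\geq0})$ is a bounded $t$-structure on $\cD$. Its heart $\cA$ has the following properties.
\begin{enumerate}
\item For $\cE^\bullet\in\Perf_T(X)$, the following are equivalent:
\begin{enumerate}
\item $\kappa(\cE^\bullet)$ belongs to $\cA$;
\item $\cE^\bullet$ is a coherent sheaf of Tor-dimension at most one;
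\item the derived pullback of $\cE^\bullet$ along every refinement of $\Sigma$ is a coherent sheaf.
\end{enumerate}
\item Every object of $\cA$ has a torsion subobject with convex quotient, and is the cokernel of a monomorphism of convex sheaves. An object is convex if and only if it has no nonzero torsion subobject.
\item The inclusion of $\cA$ extends to an equivalence $D^b(\cA)\cong\cD$.
\end{enumerate}
\end{theorem}

\subsection{Locality and singularities}

Whether $\cE^\bullet$ is a vector bundle can be read from the germs of $\kappa(\cE^\bullet)$ at the points of $M_\bR$ \cite[Theorem 1.9]{T}. For coherent sheaves this fails, so a criterion such as Theorem \ref{thm:coh} has to be global.

\begin{theorem}
\label{thm:local}
Let $X$ be a projective toric variety of positive dimension. There is an $\cE^\bullet\in\Perf_T(X)$, not a sheaf in degree zero, such that every point of $M_\bR$ has a neighborhood on which $\kappa(\cE^\bullet)$ is isomorphic to the image under $\kappa$ of a coherent sheaf.
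\end{theorem}

On a singular variety, Theorem \ref{thm:coh} concerns the equivariant sheaves of finite Tor-dimension. Their Morse groups impose a restriction on where they can be supported.

\begin{theorem}
\label{thm:simp}
Let $\cE^\bullet\in\Perf_T(X)$, and suppose that the orbit closure $X_\sigma$, with generic point $\eta_\sigma$, is an irreducible component of its support. If $\sigma$ is not simplicial, then
$$\sum_i(-1)^i\length\cH^i(\cE^\bullet)_{\eta_\sigma}=0.$$
In particular, every component of the support of an equivariant coherent sheaf of finite Tor-dimension belongs to a simplicial cone.
\end{theorem}

Equivariance is needed here. Toric varieties are Cohen--Macaulay, so a system of parameters gives a sheaf of finite Tor-dimension supported at any given closed point.

\begin{remark}
Beyond the CCC and the computation of \cite[Proposition 4.5]{T}, our tools are classical. Theorem \ref{thm:coh} rests on the argument of the Peskine--Szpiro acyclicity lemma \cite{PS}, and Theorem \ref{thm:depth} on the Auslander--Buchsbaum formula. Lemma \ref{lem:sort} is Barannikov's normal form \cite{Ba}, carried out over a cone. It is a toric instance of the known principle that blowing up reduces Tor-dimension to one; see for instance \cite{KST}. The proof of Theorem \ref{thm:simp} is a computation with equivariant multiplicities, in the spirit of \cite{Br}.
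\end{remark}

\begin{remark}
The bundles $\mathcal{M}_L\otimes L'$ of \cite[Example 1.14]{T} point to a larger problem, namely Oda's question whether ample line bundles on smooth projective toric varieties are normally generated (see \cite{HMP}). That question is not settled here, and our results give no new cases of it.
\end{remark}

\subsection{Examples}

\begin{example}
Let $X=\bP^2$, let $\sigma$ be the first quadrant, and let $\cE$ be the structure sheaf of the corresponding fixed point. The Koszul resolution shows that $F=\kappa(\cE)$ is the constant sheaf on the half-open square $(0,1]^2$, placed in degree $-2$. Along $\xi=(1,1)$ the nonzero Morse groups are
$$\Mo_{\xi,0}(F)=\kk,\qquad\Mo_{\xi,1}(F)=\kk^2[1],\qquad\Mo_{\xi,2}(F)=\kk[2].$$
Theorem \ref{thm:coh} allows the last of these on $\bP^2$. It forbids it on the blowup of the fixed point, where $\xi$ spans a ray.

The truncation of Theorem \ref{thm:heart} cuts the square along its antidiagonal. The degree-zero part of $F$ is supported on the triangle $\{x>0,\ y>0,\ x+y\leq1\}$ and comes from the structure sheaf of the exceptional curve. The other triangle carries the part of degree $-1$.
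\end{example}

\begin{example}
Let $\sigma$ be the cone over a unit square, so that its affine chart is the quadric $xy=zw$. The Koszul complex on $x,y,z,w$ is an equivariant perfect complex supported at the vertex. Its cohomology is one-dimensional in each of the degrees $0$ and $-1$. Theorem \ref{thm:simp} says that this cancellation occurs for every equivariant perfect complex supported there.
\end{example}

\subsection{Notation and conventions}

We work over a field $\kk$, put $n=\dim X$, and fix an orientation of $M_\bR$. For a cone $\sigma$ we write $\sigma^\circ$ for its relative interior, $R_\sigma=\kk[\sigma^\vee\cap M]$ for its semigroup ring, and $U_\sigma$ for the spectrum of $R_\sigma$. The closed orbit $O_\sigma\subset U_\sigma$ is cut out by the ideal $\fp_\sigma$ spanned by the monomials $\chi^m$ with $m\notin\sigma^\perp$. Its generic point is $\eta_\sigma$. The ring $R_\sigma$ is Cohen--Macaulay \cite{Ho}, and $\fp_\sigma$ has height $\dim\sigma$.

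Equivariant quasicoherent sheaves on $U_\sigma$ are $M$-graded $R_\sigma$-modules. We write $R_\sigma\langle u\rangle$ for the free module on one generator of weight $u$. A graded map $R_\sigma\langle v\rangle\to R_\sigma\langle u\rangle$ is a scalar multiple of $\chi^{v-u}$, and is zero unless $v-u\in\sigma^\vee$.

\section{Review of the coherent-constructible correspondence}

\subsection{$\Theta$-complexes}

For $\tau\in\Sigma$ and $u\in M$, let $\Theta'(\tau,u)$ be the pushforward to $X$ of $R_\tau\langle u\rangle$. Let $\Theta(\tau,u)$ be the constant sheaf on the interior of $u+\tau^\vee$, extended by zero. We use the following results of \cite{fltz}, which are summarized in \cite[Sections 3 and 5.3]{T}.

\begin{theorem}[\cite{fltz}]
\label{thm:fltz}
Let $\Sigma$ be a complete fan.
\begin{enumerate}
\item Every object of $\Perf_T(X)$ is represented by a bounded complex of finite sums of sheaves $\Theta'(\tau,u)$. The functor $\kappa$ replaces each $\Theta'(\tau,u)$ by $\Theta(\tau,u)[n]$, and each canonical inclusion by the canonical inclusion.
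\item The functor $\kappa$ is exact and fully faithful. Its image consists of the compactly supported constructible complexes with singular support in $\bigcup_{\tau\in\Sigma}(\tau^\perp+M)\times(-\tau)$.
\item If $\pi:X'\to X$ comes from a refinement of $\Sigma$, then $\kappa\circ\mathbf{L}\pi^*\cong\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Minimal complexes}
\label{sec:minimal}

Every homogeneous element of $R_\sigma$ outside $\fp_\sigma$ is a unit. Hence the restriction of $\cE^\bullet\in\Perf_T(X)$ to $U_\sigma$ has a resolution $P_\sigma^\bullet$ by finitely generated graded free modules whose differentials have entries in $\fp_\sigma$. We call $P_\sigma^\bullet$ the \emph{minimal complex} of $\cE^\bullet$ on $\sigma$.

At each point $x$ of the scheme $O_\sigma$, the maximal ideal contains $\fp_\sigma$. So the localization of $P_\sigma^\bullet$ at $x$ is the minimal free resolution of $\cE^\bullet_x$. Since $\cE^\bullet$ is perfect, it follows that $P_\sigma^\bullet$ is bounded.

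\section{Morse groups and minimal resolutions}

In this section we prove Theorems \ref{thm:coh} and \ref{thm:depth}.

\subsection{Cohomology of half-spaces}

Let $P^\bullet$ be a bounded complex of finitely generated graded free $R_\sigma$-modules. Setting every $\chi^m$ equal to $1$ turns it into a complex of vector spaces with one basis vector for each generator. For $\xi\in\sigma$, the differential does not increase the value of $\xi$ on weights. The generators whose weight $u$ satisfies $\pair{\xi}{u}<t$ therefore span a subcomplex, which we denote by $P^\bullet_{\xi<t}$.

\begin{proposition}
\label{prop:half}
Suppose that $P^\bullet$ is quasi-isomorphic to $\cE^\bullet\vert_{U_\sigma}$, and let $\xi\in\sigma$. There are quasi-isomorphisms
$$\RGa_c(\xi<t;\kappa(\cE^\bullet))\cong P^\bullet_{\xi<t},$$
compatible with increasing $t$.
\end{proposition}

\begin{proof}
Let $V$ be the $\bR$-graded vector space with basis $\{q^a\mid a>0\}$. Make it an $R_\sigma$-module by letting $\chi^m$ act as multiplication by $q^{\pair{\xi}{m}}$. Any graded $R_\sigma$-module $A$ becomes $\bR$-graded through $\xi$. Let $\Phi_t(A)$ be the part of degree $t$ in $A\otimes_{R_\sigma}V$. Multiplication by $q^{t'-t}$ gives maps $\Phi_t\to\Phi_{t'}$ for $t\leq t'$. By construction $\Phi_t(P^\bullet)=P^\bullet_{\xi<t}$.

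Represent $\cE^\bullet$ by a complex $Q^\bullet$ as in Theorem \ref{thm:fltz}(1). The sections of $\Theta'(\tau,u)$ on $U_\sigma$ form the flat module
$$R_{\sigma\cap\tau}\langle u\rangle=R_\sigma[\chi^{-m}]\langle u\rangle,$$
where $m\in\sigma^\vee\cap M$ cuts out the face $\sigma\cap\tau$. Tensoring with $V$ preserves quasi-isomorphisms between bounded complexes of flat modules. Hence $\Phi_t(P^\bullet)\cong\Phi_t(Q^\bullet(U_\sigma))$, compatibly with $t$.

If $\xi\in\tau$, then $\chi^m$ acts on $V$ as the identity. In that case $\Phi_t(R_{\sigma\cap\tau}\langle u\rangle)$ is $\kk$ for $t>\pair{\xi}{u}$ and is zero otherwise. If $\xi\notin\tau$, then $\pair{\xi}{m}>0$. Inverting $\chi^m$ then adjoins all real powers of $q$, and we get $\kk$ for every $t$.

In both cases the answer is $\kk$ exactly when the open convex set
$$(u+\tau^\vee)^\circ\cap\{\xi<t\}$$
is nonempty. So it agrees with $\RGa_c(\xi<t;\Theta(\tau,u)[n])$, which is concentrated in degree zero (compare \cite[Proposition 4.5]{T}). On both sides, the canonical inclusions and the maps that increase $t$ induce the identity between nonzero terms. The two complexes therefore agree term by term.
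\end{proof}

It follows that $\Mo_{\xi,t}$ does not depend on small $\epsilon$, and that for fixed $\xi$ it vanishes for all but finitely many $t$.

\begin{corollary}
\label{cor:betti}
Let $\xi\in\sigma^\circ$. The dimension of $H^i\Mo_{\xi,t}(\kappa(\cE^\bullet))$ is the number of generators of $P_\sigma^i$ whose weight $u$ satisfies $\pair{\xi}{u}=t$. In particular, $\kappa(\cE^\bullet)$ has Morse degrees in $[a,b]$ along $\xi$ if and only if $P_\sigma^i=0$ for $i\notin[a,b]$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:half}, the Morse group is the subquotient complex spanned by the generators with $\pair{\xi}{u}=t$. Every monomial $\chi^m\in\fp_\sigma$ has $\pair{\xi}{m}>0$. The differential of a minimal complex therefore strictly lowers the value of $\xi$, and vanishes on this subquotient.
\end{proof}

\subsection{Proof of Theorems \ref{thm:coh} and \ref{thm:depth}}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
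By Corollary \ref{cor:betti}, condition (2) says that each $P_\sigma^\bullet$ lies in degrees $[-\dim\sigma,0]$.

If $\cE^\bullet$ is a sheaf, then $P_\sigma^\bullet$ localizes at $\eta_\sigma$ to the minimal resolution of a module of finite projective dimension. The local ring has dimension $\dim\sigma$, so (2) follows from the Auslander--Buchsbaum formula.

Conversely, assume (2). Then $\cH^i(\cE^\bullet)=0$ for $i>0$. Suppose that the lowest nonzero cohomology sheaf $\cH^j$ has $j<0$. Associated primes of a graded module are graded, so some $\eta_\sigma$ is an associated point of $\cH^j$. Let $P^\bullet$ be the localization of $P_\sigma^\bullet$ at $\eta_\sigma$, let $\fp$ be the maximal ideal, and put $d=\dim\sigma$. Since $j$ is the lowest degree with cohomology, the local hypercohomology satisfies
$$H^j_\fp(P^\bullet)=H^0_\fp(\cH^j_{\eta_\sigma})\neq0.$$
On the other hand, the terms of $P^\bullet$ lie in degrees $\geq-d$ and are free over a Cohen--Macaulay ring of dimension $d$. They have no local cohomology below degree $d$, so $H^i_\fp(P^\bullet)=0$ for all $i<0$. This is a contradiction.
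\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Each of the stated conditions on $F$ implies condition (2) of Theorem \ref{thm:coh}. So in both directions we may assume that $\cE^\bullet$ is a sheaf $\cE$.

The orbit $O_\sigma$ lies in the support of $\cE$ exactly when $P_\sigma^\bullet\neq0$. In that case let $-p(\sigma)$ be the lowest degree in which $P_\sigma^\bullet$ is nonzero. By Corollary \ref{cor:betti} it is also the lowest Morse degree along $\xi_\sigma$. Section \ref{sec:minimal} and the Auslander--Buchsbaum formula give
\begin{equation}
\label{eq:depth}
\depth\cE_x=\dim\cO_{X,x}-p(\sigma)\qquad\text{for all }x\in O_\sigma.
\end{equation}
Thus $(S_r)$ holds at $x$ if and only if $p(\sigma)\leq\max(\dim\cO_{X,x}-r,0)$. On $O_\sigma$ this inequality is strongest at $\eta_\sigma$, where $\dim\cO_{X,x}=\dim\sigma$. This proves (1).

For (2), the vanishing condition says that the support has codimension at least $c$, so that $\dim\cE_x\leq\dim\cO_{X,x}-c$ on the support. By \eqref{eq:depth}, the condition on Morse degrees says that $\depth\cE_x\geq\dim\cO_{X,x}-c$ there. Depth never exceeds dimension. So the two conditions hold together exactly when both inequalities are equalities at every point of the support.
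\end{proof}

\section{Refining the fan}

In this section we prove Theorem \ref{thm:heart}.

\subsection{Normal forms}

\begin{definition}
A complex of graded $R_\tau$-modules is \emph{elementary of degree $i$} if it is a module $R_\tau\langle u\rangle$ in degree $i$, or a complex
$$R_\tau\langle v\rangle\xrightarrow{\ \chi^{v-u}\ }R_\tau\langle u\rangle$$
in degrees $i-1$ and $i$, with $v-u\in\tau^\vee\smallsetminus\tau^\perp$. A complete fan $\Sigma$ \emph{sorts} $F\in\cD$ if $F=\kappa(\cE^\bullet)$ for a perfect complex on its toric variety whose restriction to each $U_\tau$ is quasi-isomorphic to a direct sum of elementary complexes.
\end{definition}

The pullback of an elementary complex to a smaller cone is elementary or acyclic. So if $\Sigma$ sorts $F$, then every refinement of $\Sigma$ does too.

\begin{lemma}
\label{lem:sort}
If $\cE^\bullet\in\Perf_T(X)$, then some refinement of $\Sigma$ sorts $\kappa(\cE^\bullet)$.
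\end{lemma}

\begin{proof}
Cut $\Sigma$ by the hyperplanes $(u-v)^\perp$, where $u\neq v$ run through the weights of generators of the complexes $P_\sigma^\bullet$. Let $\tau\subset\sigma$ be a cone of the resulting fan, and put $P^\bullet=P_\sigma^\bullet\otimes_{R_\sigma}R_\tau$. Fix $\xi\in\tau^\circ$. For any two weights $u,u'$ of generators of $P^\bullet$, the function $u-u'$ does not change sign on $\tau$. Hence
\begin{equation}
\label{eq:order}
\pair{\xi}{u'}\leq\pair{\xi}{u}\quad\Longrightarrow\quad u-u'\in\tau^\vee.
\end{equation}

If the differential of $P^\bullet$ is zero, we are done. Otherwise choose a nonzero matrix entry, from a generator of weight $v$ to one of weight $u$, for which $\pair{\xi}{v-u}$ is least. By \eqref{eq:order} it divides every entry in its row and in its column. A graded change of basis clears those other entries. Since $d^2=0$ and $R_\tau$ is a domain, the two generators now span a direct summand of the complex. This summand is elementary or acyclic. The weights of the remaining generators are unchanged, and we conclude by induction on their number.
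\end{proof}

\begin{lemma}
\label{lem:bars}
Suppose that $\Sigma$ sorts $F=\kappa(\cE^\bullet)$.
\begin{enumerate}
\item The cohomology sheaves and the standard truncations of $\cE^\bullet$ are perfect, and $\Sigma$ sorts their images under $\kappa$.
\item $\cH^i(\cE^\bullet)=0$ if and only if $H^i_c(\xi<t;F)=0$ for all $\xi$ and $t$.
\item $F$ is convex if and only if $\cE^\bullet$ is a vector bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
An elementary complex of degree $i$ has nonzero cohomology in degree $i$ and in no other degree. On each chart, a truncation is therefore the sum of some of the elementary summands. This proves (1).

For $\xi\in\tau$, Proposition \ref{prop:half} computes the contribution of an elementary summand of degree $i$ to $\RGa_c(\xi<t;F)$. A one-term summand contributes $\kk[-i]$ when $\pair{\xi}{u}<t$. A two-term summand contributes $\kk[-i]$ when $\pair{\xi}{u}<t\leq\pair{\xi}{v}$. For other values of $t$ the contribution is zero. Both ranges are nonempty when $\xi\in\tau^\circ$, which proves (2).

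As $t$ increases, the class of a one-term summand survives and the class of a two-term summand dies. So $F$ is convex exactly when every summand has one term and degree zero. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:heart}}

\begin{proof}
By Lemma \ref{lem:sort} and Theorem \ref{thm:fltz}(3), any finite set of objects of $\cD$ is sorted by a single fan. We may take this fan to be projective. By Lemma \ref{lem:bars}(2), a sorted object lies in $\cD^{\leq0}$ or $\cD^{\geq0}$ exactly when the corresponding perfect complex has cohomology in degrees $\leq0$ or $\geq0$.

Since $\kappa$ is fully faithful, it follows that $\Hom(\cD^{\leq0},\cD^{\geq1})=0$. By Lemma \ref{lem:bars}(1), we may apply $\kappa$ to the triangle $\tau_{\leq0}\cE^\bullet\to\cE^\bullet\to\tau_{\geq1}\cE^\bullet$, and the result is a truncation triangle in $\cD$. The condition on shifts and boundedness are clear. So we have a bounded $t$-structure.

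(1) If (a) holds, then $\kappa(\cE^\bullet)$ has Morse degrees in $[-1,0]$ along every $\xi$, and in $[0,0]$ along $\xi=0$. By Theorem \ref{thm:coh} and Corollary \ref{cor:betti}, this condition on Morse degrees is equivalent to (b). It does not mention the fan, so Theorem \ref{thm:coh} shows that it implies (c). Finally, (c) implies (a) by Lemma \ref{lem:bars}(2), applied on a refinement that sorts $\kappa(\cE^\bullet)$.

(2) Let $F=\kappa(\cE)\in\cA$, on a projective fan that sorts it. The torsion subsheaf of $\cE$ is locally the sum of the two-term summands, and the quotient by it is locally free. Applying $\kappa$ gives a torsion subobject of $F$ with convex quotient. In particular, if $F$ has no nonzero torsion subobject, then it is convex.

Conversely, the functors $H^0_c(\xi<t;-)$ are exact on $\cA$, so a subobject of a convex object is convex. All these functors vanish on an object that is both convex and torsion. Such an object is zero by Lemma \ref{lem:bars}(2).

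Next choose a surjection $\cE_0\to\cE$ from an equivariant vector bundle. Its kernel $\cE_1$ is a vector bundle, because $\cE$ has Tor-dimension at most one. Then
$$0\to\kappa(\cE_1)\to\kappa(\cE_0)\to F\to0$$
is exact in $\cA$. Its first two terms are convex, by Lemma \ref{lem:bars}(3) on a refinement that sorts them.

(3) By \cite[Section 3.1]{BBD} there is a realization functor $D^b(\cA)\to\cD$. It is an equivalence provided that, for $F,G\in\cA$ and $i>0$, every map $F\to G[i]$ vanishes after composition with some epimorphism onto $F$. Represent $F$ and $G$ by sheaves on one projective toric variety. In the construction above, take $\cE_0$ to be a sum of equivariant twists of a very negative line bundle. Serre vanishing then gives $\Hom(\kappa(\cE_0),G[i])=0$ for all $i>0$.
\end{proof}

\section{Locality and singular strata}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
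Let $\cL$ be an anti-ample equivariant line bundle. Then $\kappa(\cL)$ is the constant sheaf $\kk_\Delta$ on a closed lattice polytope $\Delta$ of dimension $n$ \cite[Example 3.11]{T}. Put $\cE^\bullet=\cL[1]$, which is not a sheaf in degree zero.

Let $v$ be a vertex of $\Delta$. By Theorem \ref{thm:fltz}(2), the skyscraper sheaf $\kk_v$ is $\kappa(\cL_v)$ for some perfect complex $\cL_v$. Along any $\xi$ it has a single Morse group, of rank one and in degree zero. So $\cL_v$ is a line bundle, by Corollary \ref{cor:betti}.

The restriction map $\kk_\Delta\to\kk_v$ comes from a nonzero map $\cL\to\cL_v$. This map is injective, so its cone is a coherent sheaf. The image of the cone under $\kappa$ is $\kk_{\Delta\smallsetminus\{v\}}[1]$, which agrees with $\kappa(\cE^\bullet)$ on $M_\bR\smallsetminus\{v\}$. Since $\Delta$ has at least two vertices, these open sets cover $M_\bR$.
\end{proof}

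For the heart $\cA$, one global condition is enough to repair this failure.

\begin{corollary}
Let $F=\kappa(\cE^\bullet)$. Then $F$ belongs to $\cA$ if and only if the following hold:
\begin{enumerate}
\item for every $x\in M$ and every $\xi$ interior to a maximal cone, the microlocal stalk $\mu_{x,-\xi}(F)$ lies in degrees $-1$ and $0$;
\item $H^{-1}_c(M_\bR;F)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 1.6]{T}, these microlocal stalks are the weight spaces of the derived fibers of $\cE^\bullet$ at the fixed points. So (1) says that $P_\sigma^\bullet$ lies in degrees $-1$ and $0$ for every maximal cone $\sigma$. Given this, Proposition \ref{prop:half} with $\xi=0$ shows that (2) holds exactly when $P_\sigma^{-1}\to P_\sigma^0$ is generically injective, and hence injective. Together the two conditions are condition (b) of Theorem \ref{thm:heart}(1).
\end{proof}

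\subsection{Proof of Theorem \ref{thm:simp}}

\begin{proof}
Put $c=\dim\sigma$ and $M_\sigma=M/(\sigma^\perp\cap M)$. After splitting off the torus factor of $U_\sigma$, we may regard $P_\sigma^\bullet$ as a complex of $M_\sigma$-graded free modules over the semigroup ring of a pointed $c$-dimensional cone $C$, the image of $\sigma^\vee$. The hypothesis says that $\cE^\bullet$ vanishes on $U_\tau$ for every proper face $\tau$ of $\sigma$. So the cohomology modules $H^i$ of this complex are finite-dimensional, and $\dim_\kk H^i=\length\cH^i(\cE^\bullet)_{\eta_\sigma}$. Let $e=\sum(-1)^i\dim_\kk H^i$, and suppose that $e\neq0$. We will show that $\sigma$ is simplicial.

For $\xi$ in the linear span of $\sigma$, define
$$f(\xi)=\sum_i(-1)^i\sum_u\exp(-\pair{\xi}{u}),$$
where $u$ runs through the weights of the generators of $P_\sigma^i$. This is a real analytic function. For $\xi\in\sigma$, Proposition \ref{prop:half} shows that
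$$f(\xi)=\sum_t\exp(-t)\sum_i(-1)^i\dim H^i\Mo_{\xi,t}(\kappa(\cE^\bullet)).$$
By Corollary \ref{cor:betti}, the Morse groups vanish when $\xi$ lies in a proper face of $\sigma$. So $f$ vanishes on every facet of $\sigma$. Facets are cones, so the same holds for the homogeneous term $f_c$ of degree $c$ in the Taylor series of $f$ at the origin.

Now let $\xi\in\sigma^\circ$ and $s>0$. Taking Euler characteristics weight by weight gives
$$f(s\xi)\sum_{m\in C\cap M_\sigma}\exp(-s\pair{\xi}{m})
=\sum_{i,m}(-1)^i\dim_\kk(H^i)_m\,\exp(-s\pair{\xi}{m}).$$
As $s\to0$, the right-hand side tends to $e$. The sum on the left is asymptotic to $s^{-c}\,\mathrm{vol}(\xi)$, where
$$\mathrm{vol}(\xi)=\int_C\exp(-\pair{\xi}{x})\,dx$$
is finite and positive. Therefore $f_c(\xi)=e/\mathrm{vol}(\xi)\neq0$.

So $f_c$ is a nonzero polynomial of degree $c$ that is divisible by the linear equation of each facet of $\sigma$. These equations are pairwise nonproportional, so $\sigma$ has at most $c$ facets. A pointed $c$-dimensional cone with at most $c$ facets is simplicial.

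If $\cE^\bullet$ is a sheaf, then $e>0$, which gives the last assertion.
\end{proof}

\begin{remark}
Every simplicial cone $\sigma$ does occur, on its own affine chart. One monomial from each of the $c$ edges of $C$ gives a homogeneous system of parameters. This is a regular sequence, so the quotient of $R_\sigma$ by it is an equivariant sheaf of finite Tor-dimension with support $O_\sigma$.
\end{remark}

\end{document}
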